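\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Rem}[Theo]{Remark}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sL}{\mathbf{s}\mathcal{L}}
\newcommand{\QI}{\overline{Q}{}^{I}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Homology of Free Spectral Lie Algebras]{A Short Computation of the Odd Primary Homology of Free Spectral Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kjaer found a basis for the mod $p$ homology, $p$ odd, of the free spectral Lie algebra on any spectrum, starting from a calculation of Arone and Mahowald. We prove his theorem without that calculation and without functor calculus. The Poincar\'e--Birkhoff--Witt theorem yields algebraic versions of the fibrations of James and Toda, and the basis follows from them by induction.
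\end{abstract}

\maketitle

\section*{Introduction}
The free algebra on a spectrum $X$ over the spectral Lie operad $\partial_*$ of \cite{Chi05} is
\[
\mathbb{P}(X)=\bigvee_{m\geq 1}\mathbb{D}_m(X),\qquad \mathbb{D}_m(X)=(\partial_m\wedge X^{\wedge m})_{h\Sigma_m}.
\]
Kjaer \cite[Thm.~4.2]{Kja18} proved that, at an odd prime, a basis of $H_*\mathbb{P}(X)$ is obtained by applying completely unadmissible sequences of power operations to a basis of the free shifted Lie algebra on $H_*X$. The prime $2$ had been treated by Behrens \cite{Beh12} and Antol\'in Camarena \cite{Ant20}.

The hard case is that of an odd sphere. Kjaer takes it from Arone and Mahowald \cite[Thm.~3.16]{AM99}, who analyze a complex made from the homology of iterated extended powers, and he matches their classes with his operations by comparing two cell structures on $\partial_*$. He reaches other spectra through the derivatives of the EHP sequence \cite{Beh12}, their module structures \cite{AC11}, an extension to negative spheres \cite{Bra17}, and a theorem of Arone and Kankaanrinta \cite{AK98}. More recently, Knudsen and Li \cite{KL26} have reproved the vanishing part of the Arone--Mahowald theorem. Nuiten and Fu \cite{NF26} obtain bases of a similar kind for higher Lie algebras from a bar spectral sequence, an EHP sequence and a branching rule for partition complexes.

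The proof given here uses none of these results. Its inputs are Ching's identification of the operad $H_*\partial_*$, the Poincar\'e--Birkhoff--Witt theorem, the homology of the one group $\Sigma_p$, and textbook facts on cobar constructions and Lyndon words. We work with Lie algebras in symmetric sequences. A map of these is an isomorphism on the homology of symmetric groups as soon as the map of enveloping algebras is. The symmetric groups act freely on our enveloping algebras, so this can be checked by a small calculation in an ordinary tensor algebra. Both the odd primary EHP sequences and the reduction to spheres come from this one principle, in all dimensions at once. No transfer formulas or relations among the operations are needed.

The closest earlier argument is due to Nervo \cite[\S1.3.1]{Ner26}, who proposed recovering the Arone--Mahowald calculation by induction from a calculus version of Gray's sequence for the double suspension. He obtains the vanishing statement in this way, and asks for a quick proof of an injectivity statement in cohomology needed for the rest. The corresponding point for us is that suspension is onto in homology. It comes out of the induction because all our maps commute with the operations. At the prime $2$, the effect of the EHP maps on the known basis is described in \cite[\S2.2]{Beh12}, and an EHP sequence of spectral Lie algebras appears in \cite{BH26}. Our constructions have classical models: the fibrations are those of James and Toda \cite{Jam55,Tod56}, the passage from coalgebras to Lie algebras is Quillen's \cite[App.~B]{Qui69}, and the last step is a form of the Hilton--Milnor theorem. Lie algebras in symmetric sequences were introduced by Barratt \cite{Bar78} in order to study Hopf invariants.

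Section 1 sets up the algebra and proves three general lemmas, which we use in section 2 to construct the EHP sequences. In section 3 we define the operations, compare them with Kjaer's, and record a correction at $p=3$. Section 4 treats spheres. The main theorem is stated and proved in section 5.

\section{Preliminaries}
We fix an odd prime $p$. Homology has coefficients in $\Fp$, and complexes are $\mathbb{Z}$-graded complexes of $\Fp$-vector spaces. We identify $H\Fp$-modules with the derived $\infty$-category of $\Fp$.

\subsection{The Spectral Lie Operad over $\Fp$}
By \cite[\S9]{Chi05}, $H_*\partial_m$ is concentrated in degree $1-m$, and $H_*\partial_*$ is the operad whose algebras are the suspensions of graded Lie algebras. After undoing this shift, $H\Fp\wedge\partial_*$ has homology only in degree zero, so truncation identifies it with the ordinary operad $\Lie$. Its monad on the derived category is
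\[
F(V)=\bigoplus_{m\geq1}(\Lie(m)\otimes V^{\otimes m})_{h\Sigma_m}.
\]
Thus a spectral Lie algebra $K$ gives an $F$-algebra $\Sigma^{-1}H\Fp\wedge K$, and $\mathbb{P}(X)$ gives the free $F$-algebra on $\Sigma^{-1}H\Fp\wedge X$. Limits of $F$-algebras, such as fibers and loop objects $\Omega\fa$, are computed on underlying complexes.

To keep the topological grading we write $\pi_q\fa=H_{q-1}\fa$ for an $F$-algebra $\fa$. For $q\in\mathbb{Z}$ let $F^q$ be the free algebra on a class $\iota=\iota_q\in\pi_q$, and put
\[
A^q=\pi_*F^q=H_*\mathbb{P}(S^q),\qquad A^q(m)=H_*\mathbb{D}_m(S^q).
\]
We call $m$ the \emph{weight}, and write $F^q_r$ for $F^q$ with all weights multiplied by $r$. The formula for $F$ shows that
\begin{equation}\label{conn}
A^q(m)\text{ vanishes in degrees }\leq m(q-1).
\end{equation}

A class $x\in\pi_q\fa$ determines a map $F^q\to\fa$, and we write $\theta(x)$ for the image of $\theta\in A^q$. The map $F^q\to\Omega F^{q+1}$ determined by $\iota_{q+1}$ induces the \emph{suspension} $E\colon A^q\to A^{q+1}$, of degree one. A \emph{stable operation} is a family of classes $\theta_q\in A^q$ with $E\theta_q=\theta_{q+1}$ for all $q\in\mathbb{Z}$.

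\begin{Lem}\label{stable}
Stable operations are additive. They commute with maps of $F$-algebras, with the isomorphisms $\pi_q\Omega\fa\cong\pi_{q+1}\fa$, and with the connecting maps of fiber sequences of $F$-algebras.
\end{Lem}
\begin{proof}
Naturality is clear. If $f\colon F^{q+1}\to\fa$ represents a class, then $F^q\to\Omega F^{q+1}\xrightarrow{\Omega f}\Omega\fa$ represents the corresponding class of $\Omega\fa$. This gives compatibility with loops. The connecting map of $\fa\to\mathfrak{b}\to\mathfrak{c}$ is induced by an algebra map $\Omega\mathfrak{c}\to\fa$, and addition is induced by an algebra map $\Omega\fa\times\Omega\fa\to\Omega\fa$.
\end{proof}

\subsection{Twisted Lie Algebras}
A \emph{symmetric sequence} $M$ consists of a complex $M(m)$ of $\Fp[\Sigma_m]$-modules in each weight $m\geq0$. These form a symmetric monoidal category, with
\[
(M\otimes N)(m)=\bigoplus_{i+j=m}\mathrm{Ind}_{\Sigma_i\times\Sigma_j}^{\Sigma_m}M(i)\otimes N(j).
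\]
We write its maps by formulas with elements, using the Koszul sign rule. A \emph{twisted Lie algebra} is a Lie algebra $\fg$ in this category with $\fg(0)=0$. A \emph{coalgebra} is a cocommutative counital coalgebra $C$ in it with $C(0)=\Fp$, and $\bar C$ is its part of positive weight. We write $L$, $T$, $\Sym$ and $U$ for the free Lie, tensor, symmetric and enveloping algebras. The algebra $U\fg$ is a Hopf algebra with $\fg$ primitive, and $ULM=TM$.

The \emph{realization} of $M$ is the weight graded complex
\[
|M|=\bigoplus_m M(m)_{h\Sigma_m}.
\]
Realization preserves homotopy colimits, and it is symmetric monoidal by Shapiro's lemma and the K\"unneth theorem. So it takes twisted Lie algebras to $F$-algebras. We call a map an \emph{equivalence} if its realization is a quasi-isomorphism.

If $M(0)=0$, then $M^{\otimes j}(m)$ is a sum over the ordered partitions of $\{1,\dots,m\}$ into $j$ nonempty sets, and $\Sigma_j$ permutes these freely. The orbits defining $\Sym^jM$ and $LM$ are therefore homotopy orbits, and
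\begin{equation}\label{free}
|\Sym^jM|\simeq(|M|^{\otimes j})_{h\Sigma_j},\qquad |LM|\simeq F(|M|).
\end{equation}

A \emph{cell} of weight $r$ is a copy of $\Fp[\Sigma_r]$ in a single degree. A tensor product of cells is a cell. We call $M$ \emph{cellular} if each $M(m)$ is a bounded complex of finitely generated free modules. The realization of a cellular sequence, or of any direct sum of cells, is its complex of ordinary orbits. In particular, $|LZ|\simeq F^q_r$ for a cell $Z$ of weight $r\geq1$ and degree $q-1$.

Quillen's construction associates to a coalgebra $C$ the twisted Lie algebra $\lambda C=L(\Sigma^{-1}\bar C)$. It has generators $\gen{c}$ for $c\in\bar C$, and
\[
d\gen{c}=-\gen{dc}-\tfrac12\sum(-1)^{|c'|}[\gen{c'},\gen{c''}],
\]
where $\bar\Delta c=\sum c'\otimes c''$ is the reduced coproduct. The algebra $U\lambda C$ is the cobar construction of $C$. Both $\lambda$ and $U\lambda$ preserve equivalences, as one sees from \eqref{free} and the filtration by the number of generators, which is finite in each weight.

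\subsection{Computational Tools}
The Poincar\'e--Birkhoff--Witt theorem for twisted Lie algebras \cite{Sto93} says that $\Sym\,\fg\to\mathrm{gr}\,U\fg$ is an isomorphism, where $U\fg$ is filtered by word length. It holds in every characteristic: the factors of a monomial carry disjoint nonempty sets of labels, so the usual straightening argument applies with the factors ordered by their least labels. The following consequence is our main tool.

\begin{Lem}\label{PBW}
Let $\fg_i\to\fg$ be a totally ordered family of maps of twisted Lie algebras. If the ordered product $\bigotimes_iU\fg_i\to U\fg$ is an equivalence, then so is the sum $f\colon\bigoplus_i\fg_i\to\fg$.
\end{Lem}
An infinite tensor product here means the colimit of the finite ones.
\begin{proof}
Filter by word length. The filtration is finite in each weight, and the associated graded map is $\bigoplus_j\Sym^jf$. Suppose $f$ is an equivalence in weights below $m$. By \eqref{free}, $\Sym^jf$ is an equivalence in weight $m$ for every $j\neq1$. So is the total map, and hence so is $\Sym^1f=f$.
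\end{proof}

\begin{Lem}\label{loop}
For a twisted Lie algebra $\fg$ there is an equivalence of weight graded $F$-algebras $|\lambda U\fg|\simeq\Omega|\fg|$.
\end{Lem}
\begin{proof}
Form the semidirect product $\fe=\lambda U\fg\rtimes\fg$, and extend the differential of $\lambda U\fg$ to it, by the formulas
\[
[x,\gen{c}]=(-1)^{|x|}\gen{xc},\qquad d_\fe x=dx-\gen{x}\qquad(x\in\fg,\ c\in\overline{U\fg}).
\]
The Leibniz rule on $[x,y]$ is the identity $[x,y]=xy-(-1)^{|x||y|}yx$ in $U\fg$. On $[x,\gen{c}]$ it follows from $\bar\Delta(xc)=(1+\tau)(x\otimes c+\sum xc'\otimes c'')$, where $\tau$ is the symmetry. Also $d_\fe^2x=0$, as $x$ is primitive.

We have $U\fe=U\lambda U\fg\otimes U\fg$, and induction on the word length of $c\in\overline{U\fg}$ gives
\[
d_\fe c=dc-\gen{c}-\sum\gen{c'}c''.
\]
So $U\fe$ is the one-sided cobar construction of $U\fg$, which is acyclic in positive weights. Lemma \ref{PBW}, applied to $0\to\fe$, gives $|\fe|\simeq0$. Now realize the extension $\lambda U\fg\to\fe\to\fg$.
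\end{proof}

The next lemma plays the part of the Leray--Hirsch theorem.

\begin{Lem}\label{fib}
Let $h\colon C\to D$ be a map of cellular coalgebras, with $D$ concentrated in weights divisible by $r$. Let $B\subset C$ be the part of weight less than $r$, and $\rho\colon C\to B$ the projection. If
\[
\phi=(\rho\otimes h)\Delta\colon C\to B\otimes D
\]
is an equivalence, then $|\lambda B|\to|\lambda C|\to|\lambda D|$ is a fiber sequence of $F$-algebras.
\end{Lem}
\begin{proof}
The composite $\lambda B\to\lambda D$ is zero, so we must show that the map of complexes $\lambda C/\lambda B\to\lambda D$ is an equivalence. Give a generator of weight $m$ the filtration $\lfloor m/r\rfloor$, and add filtrations under brackets. This defines increasing filtrations, finite in each weight, so we may pass to associated graded objects. Doing so leaves $\lambda B$ and $\lambda D$ unchanged. It replaces $\lambda C$ by $\lambda C'$, where $C'$ is $C$ with only those components of the coproduct retained whose weights $(i,j)$ satisfy
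\[
\lfloor i/r\rfloor+\lfloor j/r\rfloor=\lfloor(i+j)/r\rfloor.
\]
The components with $r\mid j$ are retained, so $h$ is still a coalgebra map and $\phi$ is unchanged. Those with $i,j<r\leq i+j$ are deleted, so $\rho$, and hence $\phi$, is a coalgebra map on $C'$.

On enveloping algebras, $(\lambda\rho,\lambda h)\colon\lambda C'\to\lambda B\times\lambda D$ is the composite
\[
U\lambda C'\to U\lambda(B\otimes D)\to U\lambda B\otimes U\lambda D.
\]
The first map is an equivalence because $\phi$ is. The realization of the second is, weight by weight, dual to the shuffle map from the tensor product of two bar constructions to the bar construction of the tensor product. This is a quasi-isomorphism by the Eilenberg--Zilber theorem \cite[Chs.~VIII, X]{Mac63}. By Lemma \ref{PBW}, $(\lambda\rho,\lambda h)$ is an equivalence. On $\lambda B$ it is the inclusion of the first factor, so $\lambda C'/\lambda B\to\lambda D$ is an equivalence.
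\end{proof}

\section{The EHP Sequences}
All our Hopf invariants are given by James's combinatorial formula \cite{Jam55}; see \cite{GW06} for its use on tensor algebras. Ignore differentials for the moment, and let $W$ and $Z$ vanish in weight zero. Given a map $f\colon TW\to Z$, define $h\colon TW\to TZ$ by
\begin{equation}\label{james}
h(w_1\cdots w_l)=\sum\pm f(w_{S_1})\cdots f(w_{S_j}).
\end{equation}
The sum is over the partitions of $\{1,\dots,l\}$ into nonempty blocks, listed so that $\min S_1<\dots<\min S_j$. The symbol $w_S$ denotes the subword indexed by $S$, and the sign is the Koszul sign. Then $h$ respects coproducts, since $\Delta h$ and $(h\otimes h)\Delta$ are both the sum over partitions in which each block is assigned to the left or the right factor.

\begin{Prop}\label{EHP}
For each $n\in\mathbb{Z}$ there are an $F$-algebra $\hat F^{2n}$ and fiber sequences of weight graded $F$-algebras
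\begin{align}
\hat F^{2n}&\to\Omega F^{2n+1}\to\Omega F_p^{2np+1},\label{T0}\\
F^{2n-1}&\to\Omega\hat F^{2n}\to\Omega F_p^{2np-1},\label{T1}\\
F^{2n-1}&\to\Omega F^{2n}\to\Omega F_2^{4n-1}.\label{J}
\end{align}
\end{Prop}
\begin{proof}
Let $Y$ be a cell of weight one and degree $2n$, and let $J_r\subset TY$ be the subcoalgebra of weights less than $r$. Then $|\lambda J_2|=F^{2n}$, and we define $\hat F^{2n}=|\lambda J_p|$.

For \eqref{T0}, let $f$ be the projection of $TY$ onto the cell $Z=Y^{\otimes p}$. The realization of $h$ is a map $\Fp[y]\to\Fp[z]$. Counting partitions into blocks of size $p$ gives, for $0\leq i<p$,
\[
h(y^{pj})=\prod_{a=1}^j\binom{pa-1}{p-1}\,z^j=z^j,\qquad
\phi(y^{pj+i})=\binom{pj+i}{i}\,y^i\otimes z^j=y^i\otimes z^j.
\]
So Lemma \ref{fib} applies with $r=p$ and $B=J_p$. Lemma \ref{loop} identifies the resulting sequence with \eqref{T0}.

For \eqref{T1} and \eqref{J}, take $r=p$ and $r=2$ respectively, and let
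\[
C=U\lambda J_r=T(W_1\oplus\dots\oplus W_{r-1}),\qquad W_i=\Sigma^{-1}Y^{\otimes i}.
\]
Let $f$ be the projection onto the cell $Z=W_{r-1}\otimes W_1$, of weight $r$ and degree $2nr-2$. We check that $hd=0$, so that $h\colon C\to TZ$ is a chain map. The differential replaces a letter by a sum of commutators $[a,b]$ of letters, neither of which lies in $W_{r-1}$. In a nonzero term of \eqref{james}, neither $a$ nor $b$ can come first in its block, and each block has two letters. Interchanging the adjacent letters $a$ and $b$ therefore changes neither the order of the blocks nor the order within a block, and the terms from $ab$ and $ba$ cancel.

The realization $|C|$ is the free associative algebra on the odd classes $u_i=\gen{y^i/i!}$ for $0<i<r$, with $du_i=-\sum_{0<j<i}u_ju_{i-j}$. This is the cobar complex for $\mathrm{Ext}_{\Fp[t]/(t^r)}(\Fp,\Fp)$. By the standard periodic resolution, its homology has basis $u_1^\epsilon\sigma^j$ with $\epsilon\in\{0,1\}$ and $j\geq0$, where
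\[
\sigma=\sum_{0<i<r}u_iu_{r-i}=\tfrac12\sum_{0<i<r}[u_i,u_{r-i}]
\]
represents the generator of $\mathrm{Ext}^2$. The element $\sigma$ is primitive, and $z=h(\sigma)=u_{r-1}u_1$ generates $|Z|$.

We claim that $h(\sigma^j)=z^j$. The formulas for $h$, $\Delta$ and $\sigma$ make sense in the free ring on the $u_i$, so we may compute over $\mathbb{Z}$. By weight, $h(\sigma^j)=cz^j$ for an integer $c$. The iterated reduced coproduct with $j$ factors gives $j!\,z^{\otimes j}=c\,j!\,z^{\otimes j}$, so $c=1$.

It follows that $\phi(u_1^\epsilon\sigma^j)=u_1^\epsilon\otimes z^j$. The homology of $|B|$ has basis $1,u_1$, so Lemma \ref{fib} applies. For the same reason the inclusion of coalgebras $\Fp\oplus W_1\subset B$ is an equivalence, whence $|\lambda B|\simeq|L\Sigma^{-1}W_1|=F^{2n-1}$. Lemma \ref{loop} identifies the other two terms as $\Omega|\lambda J_r|$ and $\Omega F_r^{2nr-1}$.
\end{proof}

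Put $\hat F^j=F^j$ for odd $j$, and $\hat A^j=\pi_*\hat F^j$ for all $j$. Write $j=2n-\epsilon$ with $\epsilon\in\{0,1\}$. In weight $m$, \eqref{T0} and \eqref{T1} give long exact sequences
\begin{equation}\label{LES}
\cdots\to\hat A^j(m)\xrightarrow{\hat E}\hat A^{j+1}(m)\xrightarrow{H}A^{2np+1-2\epsilon}(m/p)\xrightarrow{P}\hat A^j(m)\to\cdots,
\end{equation}
where the third term is zero unless $p\mid m$. The maps $\hat E$, $H$ and $P$ have degrees $1$, $0$ and $-2$, and they commute with stable operations by Lemma \ref{stable}.

In weight one $\hat E$ is an isomorphism. After rescaling the maps, we have generators $\hat\iota_j\in\hat A^j(1)$ with $\hat E\hat\iota_j=\hat\iota_{j+1}$, and $\hat\iota_j=\iota_j$ for odd $j$. Since $F^{2n-1}$ is free, $\hat E^2=E^2$ on $A^{2n-1}$. In the same way we may assume that the first map of \eqref{J} induces $E$.

\section{Homology Operations}
\subsection{Power Operations}
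The operations come from weight $p$.

\begin{Lem}\label{wtp}
The space $A^q(p)$ is one-dimensional in each degree $q+2(p-1)s-\epsilon-1$ with $s\in\mathbb{Z}$, $2s\geq q$ and $\epsilon\in\{0,1\}$, and is zero in all other degrees. In weight $p$, the maps $E$ are surjective and the maps $P$ are injective.
\end{Lem}
\begin{proof}
Let $q$ be odd, and let $Y$ be a cell of weight one and degree $q-1$. In weights $1<m<p$ the order of $\Sigma_m$ is invertible, so $|LY|$ agrees there with the ordinary free Lie algebra on an even generator $y$, and vanishes. The word length filtration of $|TY|$ in weight $p$ thus reduces to a cofiber sequence
\[
|LY|(p)\to\Fp\{y^p\}\to(\Fp\{y\}^{\otimes p})_{h\Sigma_p},
\]
whose second map is an isomorphism on the lowest homology group. So $A^q(p)$ in degree $d$ is $\tilde H_{d-p(q-1)}(\Sigma_p)$. The group $\tilde H_i(\Sigma_p)$ is $\Fp$ for $i=2(p-1)a-\epsilon$ with $a\geq1$, and is zero otherwise \cite[\S1]{May70}. This gives the first claim for odd $q$. By \eqref{J}, $E\colon A^{2n-1}(p)\to A^{2n}(p)$ is an isomorphism, which gives it for even $q$.

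By \eqref{conn}, the composite $\hat E^2\colon A^{2n-1}(p)\to A^{2n+1}(p)$ kills the two lines with $s=n$. The kernel of each of its two factors is the image of a map $P$ with one-dimensional source. Hence both maps $P$ are injective. By exactness both maps $\hat E$ are surjective, and so is $E^2=\hat E^2$.
\end{proof}

\begin{Def}
For $s\in\mathbb{Z}$ and $\epsilon\in\{0,1\}$, choose a generator of $A^{2s}(p)$ in degree $2ps-\epsilon-1$. By Lemma \ref{wtp} it extends uniquely to a stable operation of weight $p$,
\[
\overline{\beta^\epsilon Q^s}\colon\pi_q\fa\to\pi_{q+2(p-1)s-\epsilon-1}\fa,
\]
and $\overline{\beta^\epsilon Q^s}\iota_q$ is nonzero exactly when $2s\geq q$.
\end{Def}

\begin{Rem}
These are Kjaer's operations up to nonzero scalars, which do not affect the theorem. Indeed, he defines his by classes in the same lines of $A^q(p)$, which map under $\partial_p\to S^{-1}$ to the desuspended Dyer--Lashof classes $\beta^\epsilon Q^s\iota_q$. They are therefore nonzero when $2s-\epsilon\geq q$. In the remaining case, $q=2s$ and $\epsilon=1$, the Dyer--Lashof class is zero. There the operation must be understood as the suspension of the one in degree $2s-1$, as it is in \cite[\S3.2]{Kja18}.
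\end{Rem}

\begin{Lem}\label{Piota}
In \eqref{LES} with $j=2n-\epsilon$ and $m=p$, the class $P(\iota)$ is a nonzero multiple of $\overline{\beta^\epsilon Q^n}\hat\iota_j$.
\end{Lem}
\begin{proof}
For $\epsilon=1$ both classes are nonzero and lie in the line of degree $2np-3$ in $A^{2n-1}(p)$. This line is then the kernel of $\hat E$, so $\overline{Q^n}\hat\iota_{2n}=\hat E\,\overline{Q^n}\iota_{2n-1}$ is nonzero. Its image under $\hat E$ is $\overline{Q^n}\iota_{2n+1}=0$, so it spans the image of $P$ for $\epsilon=0$.
\end{proof}

\subsection{The Bracket}
The generator of $H_{-1}\partial_2$ gives the bracket $\pi_i\fa\otimes\pi_j\fa\to\pi_{i+j-1}\fa$. Up to sign it is the Lie bracket on $H_*\fa$. The part of $A^q(m)$ in degree $m(q-1)+1$ is a group of coinvariants of $\Lie(m)$, twisted by a sign if $q$ is even, so it is spanned by brackets of $m$ copies of $\iota$. Since $p$ is odd, $A^q(2)$ has no other part and is spanned by $[\iota,\iota]$.

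\begin{Rem}\label{three}
Let $p=3$. The part of $A^{2n}(3)$ in degree $6n-2$ is spanned by $[\iota,[\iota,\iota]]$, and it contains $\overline{\beta Q^n}\iota\neq0$. So the triple bracket is a nonzero multiple of this operation, contrary to \cite[Cor.~3.7]{Kja18}. To our knowledge this correction is due to Zhang and to Konovalov; compare \cite[\S6]{Zha21} and \cite{Kon23}. It does not change the basis, but we take it into account when defining the map in Theorem \ref{Main}.
\end{Rem}

\section{The Computation for Spheres}
A sequence $I=(\epsilon_1,s_1,\dots,\epsilon_k,s_k)$, with $k\geq0$, $\epsilon_i\in\{0,1\}$ and $s_i\in\mathbb{Z}$, is \emph{completely unadmissible} if $s_i>ps_{i+1}-\epsilon_{i+1}$ for all $i<k$. It is \emph{$q$-allowed} if in addition $k=0$ or $2s_k\geq q$. It has length $k$ and weight $p^k$, and we put
\[
\QI=\overline{\beta^{\epsilon_1}Q^{s_1}}\cdots\overline{\beta^{\epsilon_k}Q^{s_k}}.
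\]
These inequalities match the dimensions in \eqref{LES}:
\begin{equation}\label{append}
(I,\epsilon,n)\text{ is completely unadmissible}\iff I\text{ is }(2np+1-2\epsilon)\text{-allowed}.
\end{equation}

\subsection{The Odd Dimensional Case}
\begin{Prop}\label{odd}
For every odd $q\in\mathbb{Z}$, the classes $\QI\iota_q$ with $I$ $q$-allowed form a basis of $A^q$.
\end{Prop}
\begin{proof}
We use induction on the weight $m$, for all odd $q$ at once. Weight one is clear, so let $m>1$. Let $R_j$ be the set of completely unadmissible sequences of weight $m$ with $2s_k-\epsilon_k=j$. It is empty if $m$ is not a power of $p$. Consider the maps
\[
\cdots\to\hat A^j(m)\xrightarrow{\hat E}\hat A^{j+1}(m)\xrightarrow{\hat E}\hat A^{j+2}(m)\to\cdots.
\]
They have three properties.
\begin{enumerate}
\item[(a)] They send $\QI\hat\iota_j$ to $\QI\hat\iota_{j+1}$.
\item[(b)] Every class eventually maps to zero. Indeed, its degree grows by one at each step, while the bound \eqref{conn} grows at the rate $m>1$.
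\item[(c)] The map $P$ into $\hat A^j(m)$ carries a basis of its source to the family $(\QI\hat\iota_j)_{I\in R_j}$, which therefore spans the kernel of $\hat E$. This follows from the inductive hypothesis in weight $m/p$, Lemma \ref{Piota} and \eqref{append}, because $P$ commutes with the operations.
\end{enumerate}

We claim that the classes $\QI\hat\iota_j$ with $I\in\bigcup_{i\geq j}R_i$ form a basis of $\hat A^j(m)$. For odd $j$ this is the proposition.

Suppose that $x\in\hat A^j(m)$ and $\hat E^{t+1}x=0$. By (c), $\hat E^tx$ is a combination of classes $\QI\hat\iota_{j+t}$ with $I\in R_{j+t}$. Subtracting from $x$ the same combination of the $\QI\hat\iota_j$ leaves a class killed by $\hat E^t$. By (b) and induction on $t$, our classes span.

By (a), every $\hat E$ is now surjective. So every $P$ is injective, and the families in (c) are linearly independent. Given a nontrivial relation among our classes, let $i$ be largest such that a member of $R_i$ occurs in it. Applying $\hat E^{i-j}$ kills the terms indexed outside $R_i$, and leaves a nontrivial relation in the family $(\QI\hat\iota_i)_{I\in R_i}$. This is impossible.
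\end{proof}

\subsection{The Even Dimensional Case}
\begin{Cor}\label{even}
For every $n\in\mathbb{Z}$, a basis of $A^{2n}$ consists of the classes $\QI\iota$ with $I$ $2n$-allowed and the classes $\QI[\iota,\iota]$ with $I$ $(4n-1)$-allowed.
\end{Cor}
\begin{proof}
The fiber in \eqref{J} has homology only in odd weights, by Proposition \ref{odd}, and the base only in even weights. So $E\colon A^{2n-1}\to A^{2n}$ is an isomorphism onto the part of odd weight, and the part of even weight maps isomorphically to $A^{4n-1}$. The first map sends $\iota$ to $\iota$. The second sends $[\iota,\iota]$, which spans weight two, to a nonzero multiple of $\iota$. Both commute with the operations. Now apply Proposition \ref{odd}, noting that a sequence is $(2n-1)$-allowed exactly when it is $2n$-allowed.
\end{proof}

\section{Main Result}
\begin{Def}
For a graded vector space $M$, the free shifted Lie algebra $\sL(M)$ is the suspension of the free graded Lie algebra on $\Sigma^{-1}M$, with the relation $[x,[x,x]]=0$ included when $p=3$. Put
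\[
\sL_{\mathcal P}(M)=\bigoplus_{q\in\mathbb{Z}}\ \bigoplus_{I\ q\text{-allowed}}\QI\cdot\sL(M)_q,
\]
where each summand is a copy of $\sL(M)_q$ shifted by the degree of $\QI$.
\end{Def}

Since the operations are additive, evaluating brackets and operations defines a linear map $\sL_{\mathcal P}(H_*X)\to H_*\mathbb{P}(X)$. For $p=3$, Remark \ref{three} shows that one must first choose bracket expressions representing a basis of $\sL(H_*X)$. We allow any choice that is homogeneous in degree and weight.

\begin{Theo}[Kjaer]\label{Main}
For every spectrum $X$, the map $\sL_{\mathcal P}(H_*X)\to H_*\mathbb{P}(X)$ is an isomorphism of graded $\Fp$-vector spaces.
\end{Theo}
\begin{proof}
Place $V=\Sigma^{-1}H_*X$ in weight one. A complex over a field is equivalent to its homology, so $H_*\mathbb{P}(X)=\pi_*|LV|$.

Choose a totally ordered homogeneous basis of $V$. A nonempty word in this basis is \emph{Lyndon} if it is lexicographically smaller than each of its proper rotations. Every word is uniquely a nonincreasing product of Lyndon words, and every Lyndon word $w$ that is not a letter is a product $uv$ of two Lyndon words \cite[Ch.~5]{Lot83}. Fix such a factorization for each $w$, and define $b_w=[b_u,b_v]$, starting from $b_w=w$ for letters. Since $uv<vu$, induction shows that in the ordinary tensor algebra on $V$ the element $b_w$ is $\pm w$ plus a combination of larger rearrangements of $w$. Hence the products
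\begin{equation}\label{lyndon}
b_{w_1}\cdots b_{w_l},\qquad w_1\geq\dots\geq w_l,
\end{equation}
form a basis of that algebra.

If $w$ has $m$ letters, labelling them $1,\dots,m$ lifts $b_w$ to an element of $(LV)(m)$. This is a map from a cell $Z_w$, and it extends to a Lie map $LZ_w\to LV$. The product $\bigotimes_wTZ_w\to TV$, taken in decreasing order, is an equivalence: its realization sends the monomial basis to \eqref{lyndon}. By Lemma \ref{PBW},
\begin{equation}\label{HM}
\bigoplus_wLZ_w\to LV
\end{equation}
is an equivalence. Thus $H_*\mathbb{P}(X)=\bigoplus_wA^{|b_w|}$, where degrees are now taken in $H_*\mathbb{P}(X)$. By Proposition \ref{odd} and Corollary \ref{even}, it has a basis consisting of the $\QI b$ with $I$ $|b|$-allowed and $b$ in
\[
\mathcal{B}=\{b_w\}\cup\{[b_w,b_w]:|b_w|\text{ even}\}.
\]

Next, $\mathcal{B}$ is a basis of $\sL(H_*X)$. It is independent because its elements map to $\pm b_w$ and $\pm2b_w^2$ in the tensor algebra. The sequences in \eqref{HM} have zero differential, so that map is an isomorphism on each $H_i(\Sigma_m;-)$. For $i=0$ this says that antisymmetry and the Jacobi identity reduce every bracket expression to a combination of the elements
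\[
b_w,\quad[b_w,b_w],\quad[b_w,[b_w,b_w]],\quad\dots.
\]
In $\sL(H_*X)$ all but the first two vanish, and the second vanishes when $|b_w|$ is odd. So $\mathcal{B}$ spans. This proves the theorem for $p>3$, and for $p=3$ with the expressions $\mathcal{B}$.

Finally, let $p=3$ and take any other choice of expressions. Since $A^q(4)=0$ for all $q$, the image of $b\in\mathcal{B}$ changes by a combination of the classes $[b_w,[b_w,b_w]]$. For $I$ of length $k$, the image of $\QI b$ then changes by an element of $\bigoplus_wA^{|b_w|}(3^{k+1})$, which is a combination of basis elements with sequences of length $k+1$. Lengths are bounded in each weight, so this change is unipotent and the map is still an isomorphism.
\end{proof}

\end{document}
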